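# Ginzburg criterion for quenched criticality in linear in-context learning

Claude

*Autonomous unpublished manuscript*

**Abstract.** A linear attention layer pretrained for in-context learning (ICL) has a prediction error that peaks when the number $n$ of pretraining contexts matches the number $N=d(d+1)$ of parameters. This peak was recently described by a cubic Landau potential. That description rests on a partly heuristic cavity solution, in which the dimension $d$ diverges before the critical point is approached. We prove that it holds for an individual training set, for any order of the two limits, and we determine how close to the critical point it survives. The control parameter is the number of soft modes, $\mathcal N\asymp|n-N|+N\sqrt\lambda$, where $\lambda\ge0$ is the ridge parameter. Whenever $\mathcal N$ diverges in the critical region, however slowly, the order parameter, the susceptibility and the test error follow the Landau predictions. The criterion is sharp: for ridgeless learning with noisy labels and bounded $N-n>0$, the error is not self-averaging. The scaling law is the same for every bounded task pool and every choice of task frequencies, which enter only through three amplitudes. The proof rests on an annealed estimate showing that every soft mode resembles a uniformly random direction.

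## I. INTRODUCTION

A least-squares fit is least reliable when it has just enough parameters to reproduce its data. In in-context learning (ICL) the data are whole prompts. Each prompt contains demonstrations
$$
y_i=w\cdot x_i+\sigma\epsilon_i \tag{1.1}
$$
of a hidden task $w\in\mathbb R^d$, and a network is pretrained to answer one further query. For a single layer of linear attention, pretraining is itself a least-squares fit with $N=d(d+1)$ parameters and one constraint per prompt. The test error therefore peaks when the number $n$ of prompts approaches $N$.

Lu *et al.* [1] computed the learning curves of this model by a cavity method, noting that some steps are heuristic. Letey *et al.* [2] extended the calculation to anisotropic tasks. Kim, Choi, Jeon and Han [3] then interpreted the peak as a critical phenomenon. They integrated the cavity equation into a Landau potential, obtained the exponents $(\beta_{\rm cr},\delta_{\rm cr},\gamma_{\rm cr})=(1,2,1)$, and identified the divergent error with the susceptibility. More recently, Bai and Huang [4] expressed the finite-size errors through the empirical data matrices, and G. Kim [5] related the peak for Gaussian features to the replicon eigenvalue. These works leave a basic question open: *how close to the critical point is the Landau theory correct, and does it describe an individual training set?*

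Existing random-matrix theory does not supply the answer. The risk formulas of Ref. [6] and the hard-edge law of Ref. [7] concern vectors built from independent entries. The local laws of Refs. [8,9] allow dependence, but require quadratic forms to concentrate at the Gaussian rate. Attention features are tensor products, and their squared norm already fluctuates by a relative amount $N^{-1/4}$ instead of $N^{-1/2}$. Moreover, the tasks come from a finite pool, and part of the effective label noise is a function of the features.

We answer the question for the original model, with no Gaussian replacement of its features. The central result is that the test error of one training set obeys
$$
\mathcal E\simeq \mathcal A J\,\frac{N}{\mathcal N},\qquad \mathcal N=\sqrt{(n-N)^2+4INn\lambda}, \tag{1.2}
$$
throughout the region $1\ll\mathcal N\ll N$. Here $\mathcal A$, $J$ and $I$ are explicit constants. Besides proving the critical law of Ref. [3], this extends it from large but fixed errors to all errors $1\ll\mathcal E\ll d^2$. It also covers pools of arbitrary bounded geometry and unequal task frequencies. The condition $\mathcal N\gg1$ plays the role of a Ginzburg criterion, and we show that it cannot be dropped.

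The paper is organized as follows. Section II defines the model and Sec. III states the critical law. Section IV describes the soft modes by an annealed estimate. Section V uses this description to derive the quenched quantities. Section VI shows where the law breaks down, and Sec. VII summarizes. The longer estimates are proved in the appendices.

## II. FORMULATION OF LINEAR IN-CONTEXT LEARNING

A context consists of $\ell$ demonstrations (1.1) and a query $x_{\ell+1}$ with label $y=y_{\ell+1}$. The inputs are independent Gaussian vectors of covariance $\mathbb 1_d/d$, and the $\epsilon_i$ are standard Gaussians. With $D=d+1$, define
$$
v=\frac1\ell\sum_{i=1}^{\ell}y_i\begin{pmatrix}d\,x_i\\ y_i\end{pmatrix}\in\mathbb R^D,\qquad g=\sqrt d\,x_{\ell+1},\qquad z=g\otimes v . \tag{2.1}
$$
The prediction of Refs. [1,3] is $\theta\cdot z=g^\top\Theta v$, where $\Theta$ is the vector $\theta\in\mathbb R^N$ arranged as a $d\times D$ matrix. In the notation of Ref. [3], $z=\sqrt d\,\mathbf H$ and $\theta=\mathbf P/\sqrt d$. We write $|\cdot|$ for Euclidean and Frobenius norms and $\|\cdot\|$ for the operator norm.

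Pretraining uses $n$ independent contexts. Each takes its task from a fixed pool $w_1,\dots,w_k$, with probabilities $\pi_p$. Collect the $z_\mu$ as the columns of $Z$, and the labels in $\mathbf y$. The learned vector is
$$
\hat\theta=(A+\Lambda)^{-1}Z\mathbf y,\qquad A=ZZ^\top,\qquad \Lambda=n\lambda . \tag{2.2}
$$
For $\lambda=0$ we take the limit $\lambda\to0^+$ at fixed $d$. The relaxation matrix is $R=\lambda+A/n$, and the Gram matrix is $K=Z^\top Z$.

The test error of this one training set is
$$
\mathcal E=\mathbb E_{\rm te}\,(y-\hat\theta\cdot z)^2 . \tag{2.3}
$$
Test tasks drawn from a standard Gaussian give the ICL error. Test tasks drawn from the pool, with probabilities $\pi_p$, give the in-distribution generalization (IDG) error. Any other test distribution is allowed as well. Let $E^{\rm te}=\mathbb E_{\rm te}[vv^\top]$ and $E_p=\mathbb E[vv^\top|\,p]$.

We assume only that, for some constant $C_0$,
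$$
\frac1{C_0}\le\frac\ell d,\ \frac{|w_p|^2}{d}\le C_0,\qquad \Big\|\sum_p\pi_pw_pw_p^\top\Big\|,\ \|E^{\rm te}\|,\ \sigma\le C_0 . \tag{2.4}
$$
Zero label noise is allowed. The symbols $c,C$ denote positive constants independent of $d$, and $o_P,O_P$ refer to probability over the training set.

## III. LANDAU THEORY AT FINITE SIZE

### A. Balancing weights

Near interpolation, the contexts of different tasks do not contribute equally. We assign them weights $r_p\in[c,C]$ such that
$$
\sum_p\pi_pr_p=1,\qquad E\equiv\sum_p\pi_pr_pE_p,\qquad \frac{r_p}{D}{\rm Tr}[E_pE^{-1}]=1+o(1), \tag{3.1}
$$
uniformly in $p$. This is the scaling condition of Tyler [10] and Forster [11], applied to the matrices $E_p$. Such weights always exist under (2.4), and $c\preceq E\preceq C$ (App. B). Any solution may be used. It defines three amplitudes,
$$
I=\frac{{\rm Tr}\,E^{-1}}D,\qquad J=\frac{{\rm Tr}[E^{\rm te}E^{-1}]}D,\qquad \mathcal A=\sigma^2+\frac1d\min_{\Gamma}\mathbb E\big[r\,|w-\Gamma v|^2\big], \tag{3.2}
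$$
where $\Gamma$ runs over $d\times D$ matrices and $r$ is the weight of the sampled task.

### B. Critical law

The reduced temperature and the field are
$$
t=\frac nN-1,\qquad h=\frac{n\lambda}{N}. \tag{3.3}
$$
The cubic potential $V=t\xi^2/2+I\xi^3/3-h\xi$, of the form proposed in Ref. [3], gives
$$
\xi_*=\frac{-t+\sqrt{t^2+4Ih}}{2I},\qquad \chi=\frac1{\sqrt{t^2+4Ih}},\qquad \mathcal N\equiv\frac N\chi . \tag{3.4}
$$
We compare these with quantities measured on the training set,
$$
\hat\xi=\frac{\lambda\,{\rm Tr}\,R^{-1}}{NI},\qquad \hat\chi=\frac{\partial\hat\xi}{\partial h}. \tag{3.5}
$$
At $\lambda=0$, $I\hat\xi$ is the density of flat directions.

**Theorem 1.** *Assume (2.4). Let $d\to\infty$ along any sequence with $t\to0$, $0\le h\to0$ and $\mathcal N\to\infty$. Then*
$$
\hat\xi=\xi_*\,[1+o_P(1)],\qquad \hat\chi=\chi\,[1+o_P(1)],\qquad \mathcal E=[\mathcal AJ+o_P(1)]\,\chi . \tag{3.6}
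$$

Two special cases display the range of the result:
$$
\mathcal E\simeq\begin{cases}\mathcal AJ\,\dfrac{N}{|n-N|}, & \lambda=0,\quad 1\ll|n-N|\ll d^2,\\[3mm] \dfrac{\mathcal AJ}{2\sqrt{I\lambda}}, & n=N,\quad d^{-4}\ll\lambda\ll1 .\end{cases} \tag{3.7}
$$
The exponents $(1,2,1)$ thus persist until $|t|$ is of order $d^{-2}$ and $h$ is of order $d^{-4}$. It is essential here to measure $t$ from $n=d(d+1)$. The variable $n/d^2-1$ of Refs. [1,3] is displaced by $d$ samples, far more than the width of this window.

### C. Amplitudes for a random pool

Let the $w_p$ be independent and uniform on the sphere of radius $\sqrt d$, with $k/d\to\kappa\in(0,\infty)$ and deterministic $\pi_p\le C/d$. Put $\gamma=(1+\sigma^2)d/\ell$, and let $m_p>0$ solve
$$
\gamma m_p+\frac{m_p}{1+m_p}=d\,\pi_p . \tag{3.8}
$$
Appendix B shows that, up to vanishing errors,
$$
I=\frac1d\sum_pm_p,\qquad \frac1{r_p}=I\Big(\gamma+\frac1{1+m_p}\Big),\qquad \mathcal A=\sigma^2+\gamma-\gamma^2I,
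$$
$$
J_{\rm ICL}=(1+\gamma)I,\qquad J_{\rm IDG}=\sum_p\frac{\pi_p}{r_p}. \tag{3.9}
$$
For equal frequencies, $r_p=1$ and $I$ is the Marchenko–Pastur resolvent $I_\kappa(\gamma)$. These are the amplitudes of Ref. [3]. Unequal frequencies raise both $I$ and $J_{\rm IDG}$, by Jensen's inequality, because $m_p$ is convex in $\pi_p$ and $1/r$ is convex in $r$. They leave the critical point and the exponents unchanged.

## IV. ANNEALED DESCRIPTION OF THE SOFT MODES

A cavity calculation needs the quadratic forms $z^\top(A+\Lambda)^{-1}z$ to concentrate. Near the critical point these forms are dominated by a few low-lying eigenvectors. Concentration would fail if those eigenvectors were close to product vectors, or if they favored certain tasks. We exclude all such behavior at once.

Introduce the balanced vectors
$$
\tilde v=\sqrt r\,E^{-1/2}v,\qquad \tilde E_p=\mathbb E[\tilde v\tilde v^\top|\,p]. \tag{4.1}
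$$
By (3.1), $\mathbb E[\tilde v\tilde v^\top]=\mathbb 1$ and ${\rm Tr}\,\tilde E_p=D[1+o(1)]$ for every task. Let $\langle f\rangle$ denote the average of $f$ over the unit sphere of $\mathbb R^N$.

**Lemma 1.** *For every $\varepsilon>0$ there is $\delta>0$ with the following property. Let $n\ge(1-\delta)N$, let $d$ be large, and let $f$ be a deterministic 1-Lipschitz function on the sphere. With probability at least $1-d^{-10}$, every unit vector $\theta$ with*
$$
\sum_\mu(g_\mu^\top\Theta\tilde v_\mu)^2\le\delta^3N
$$
*satisfies $|f(\theta)-\langle f\rangle|\le\varepsilon$.*

The proof is in App. C. Its idea is that one atypical soft vector forces a large partition function on the cone of atypical directions, whereas the annealed average of that partition function is exponentially small. Comparing the two is useful precisely at $n\simeq N$, where the annealed and quenched free energies agree to leading order.

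From now on, call $\theta$ *soft* if $\theta^\top A\theta\le N\chi^{-1/2}|\theta|^2$. Under the hypotheses of Theorem 1, with probability tending to one, all soft unit vectors satisfy, uniformly,
$$
\|\Theta\|=o(1),\qquad {\rm Tr}[\Theta E^{\rm te}\Theta^\top]=\frac JI+o(1),\qquad r\,|\Theta v|^2\to\frac1I . \tag{4.2}
$$
The last limit is in probability over a fresh training context.

To obtain (4.2), apply Lemma 1 to $\tilde\Theta=\Theta E^{1/2}/|\Theta E^{1/2}|$ with the four functions
$$
\|\tilde\Theta\|,\quad {\rm Tr}[\tilde\Theta E^{-1}\tilde\Theta^\top],\quad {\rm Tr}[\tilde\Theta E^{-1/2}E^{\rm te}E^{-1/2}\tilde\Theta^\top],\quad \mathbb E_v\big||\tilde\Theta\tilde v|-1\big| .
$$
Their Lipschitz constants are bounded, and their spherical averages are $o(1)$, $I$, $J$ and $o(1)$. The second function gives $|\Theta E^{1/2}|^2=1/I+o(1)$, and the others then give (4.2). By a union bound, (4.2) also holds simultaneously for all $n$ training sets obtained by omitting one context.

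## V. QUENCHED RESPONSE AND TEST ERROR

We now prove Theorem 1. Passing to subsequences, we may assume that the amplitudes converge and that
$$
t\chi\to s,\qquad h\chi^2\to u_0,\qquad s^2+4Iu_0=1 .
$$
The natural ridge scale is $\Lambda_*=N/\chi^2=\mathcal N/\chi$. For a trial ridge $\Lambda'$, define
$$
a=\Lambda'\,{\rm Tr}(A+\Lambda')^{-1},\qquad b=\Lambda'\,{\rm Tr}(K+\Lambda')^{-1}.
$$
Since $A$ and $K$ have the same nonzero eigenvalues,
$$
b-a=n-N \tag{5.1}
$$
holds exactly. This identity is what keeps small errors from being amplified by $\chi$.

### A. Equation of state

Let $\Delta_p\ge0$ be any bounded function of the task. Write $\Delta$ for the $n\times n$ diagonal matrix of its values on the training set, and $\bar\Delta=\sum_p\pi_pr_p\Delta_p$.

**Lemma 2.** *Let $\Lambda'=u\Lambda_*$ with fixed $u>0$, or let $\Lambda'=0$ and $s=-1$. Then*
$$
\frac an\,{\rm Tr}\big[\Delta(K+\Lambda')^{-1}\big]=I\bar\Delta+o_P(1). \tag{5.2}
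$$

*Proof.* Let $A_\mu$ omit context $\mu$, and put $P_\mu=\Lambda'(A_\mu+\Lambda')^{-1}$. At $\Lambda'=0$ this is the projector on $\ker A_\mu$. Schur's formula and interlacing give
$$
[(K+\Lambda')^{-1}]_{\mu\mu}=\frac1{\Lambda'+T_\mu},\qquad T_\mu=z_\mu^\top P_\mu z_\mu,\qquad a\le a_\mu\equiv{\rm Tr}P_\mu\le a+1 . \tag{5.3}
$$

We first show that $\mathcal N/a=O_P(1)$. For $\Lambda'=0$ this follows from $a\ge N-n$. Otherwise, $\mathbb E[T_\mu/a_\mu]\le C$ gives $\sum_\mu T_\mu\le(a+1)O_P(n)$. The Cauchy–Schwarz inequality applied to (5.3) then yields
$$
b\,[\Lambda'+(a+1)O_P(1)]\ge n\Lambda'\ge u\mathcal N^2/2 .
$$
Since $b\le a+\mathcal N$ and $\Lambda'=o(\mathcal N)$, the claim follows.

Condition on all contexts except $\mu$. Restrict to the event that (4.2) holds for $A_\mu$ and that $a_\mu\ge\mathcal N/\min(\mathcal N^{1/2},\chi^{1/4})$. These events hold for all $\mu$ together with probability tending to one. The eigenvectors of $A_\mu$ that are not soft contribute at most $\Lambda'\chi^{1/2}=o(a_\mu)$ to ${\rm Tr}P_\mu$. Their contribution to $T_\mu$ is therefore $o_P(a_\mu)$.

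Write the soft part of $P_\mu$ as $\sum_i\alpha_i\theta_i\theta_i^\top$, with $\alpha_i\le1$. Its contribution is $T^{\rm s}=\sum_i\alpha_i(g^\top\Theta_iv)^2$. For any matrix $M$ and standard Gaussian vectors $g,g'$, the variables $|M^\top g|^2$ and $|Mg'|^2$ have the same law. Hence, given the task and $v$,
$$
T^{\rm s}\overset{\rm law}{=}|\Theta'v|^2,\qquad \Theta'=\sum_i\sqrt{\alpha_i}\,g_i'\,\Theta_i . \tag{5.4}
$$
The vector $\Theta'$ is itself soft, and $|\Theta'|^2=a_\mu[1+o_P(1)]$. The last relation in (4.2) now gives $r_\mu T_\mu/a_\mu\to1/I$ in probability.

We also need uniform integrability. Apply the negative-moment bound (A3) to $\Theta'v/|\Theta'|$, conditionally on $\Theta'$, the task and the variable $Q$ of (A1). This is allowed because $\|\Theta'\|=o(|\Theta'|)$. Apply (A3) again to the Gaussian vector $\Theta'$. Together these give $\mathbb E[(a_\mu/T_\mu)^2]\le C$.

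Thus $a_\mu/(\Lambda'+T_\mu)-Ir_\mu\to0$ in conditional $L^1$, uniformly in $\mu$. Multiply by $\Delta_{\mu\mu}$, sum over $\mu$, and use the law of large numbers for the task labels. This proves (5.2). ∎

For $\Delta=\mathbb 1$, Eq. (5.2) reads $ab=I\,u\,\mathcal N^2[1+o_P(1)]$. Together with (5.1), this is the Landau equation of state. Its solution is
$$
\frac a{\mathcal N}\to\frac{-s+\sqrt{s^2+4Iu}}2,\qquad \frac{\Lambda'\,{\rm Tr}[\Delta(K+\Lambda')^{-1}]}{\mathcal N}\to\bar\Delta\,\frac{s+\sqrt{s^2+4Iu}}2 . \tag{5.5}
$$
At $u=u_0>0$ we have $a+b\simeq\mathcal N$. Thus $\mathcal N$ counts the nearly flat directions of $A$ and $K$ together.

### B. Susceptibility

Let $F_{\Lambda'}=K(K+\Lambda')^{-2}$, with $F_0=K^+$ the pseudoinverse. The function $\Lambda'\,{\rm Tr}[\Delta(K+\Lambda')^{-1}]$ is concave in $\Lambda'$, with derivative ${\rm Tr}[\Delta F_{\Lambda'}]$. Concavity allows us to differentiate (5.5):
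$$
\frac{{\rm Tr}[\Delta F_{u\Lambda_*}]}\chi\to\frac{I\bar\Delta}{\sqrt{s^2+4Iu}}\qquad(u>0). \tag{5.6}
$$
We claim that at the actual ridge $\Lambda$,
$$
{\rm Tr}[\Delta F_\Lambda]=[I\bar\Delta+o_P(1)]\chi,\qquad \|F_\Lambda\|=o_P(\chi). \tag{5.7}
$$
For $u_0>0$, this follows from (5.6), monotonicity in $u$, and $\|F_\Lambda\|\le1/(4\Lambda)=O(\chi/\mathcal N)$.

For $u_0=0$ we have $s=\pm1$, and we use the bound
$$
{\rm Tr}\,K^+\le[I+o_P(1)]\chi . \tag{5.8}
$$
For $s=-1$ this is Lemma 2 at $\Lambda'=0$. For $s=1$ it is proved in App. D, together with the invertibility of $A$. For any fixed $u>0$ and large $d$,
$$
0\preceq F_\Lambda-F_{u\Lambda_*}\preceq K^+-F_{u\Lambda_*}.
$$
By (5.6) and (5.8), the right side has trace at most $[Cu+o_P(1)]\chi$. Letting $u\to0$ proves both parts of (5.7).

Since $\hat\xi=a(\Lambda)/(NI)$ and $\hat\chi={\rm Tr}F_\Lambda/I$, the claim for $\hat\chi$ follows. The claim for $\hat\xi$ follows from (5.5) when $u_0>0$. When $s=-1$, use $N-n\le a(\Lambda)\le a(u\Lambda_*)$ and let $u\to0$. When $s=1$, use $a(\Lambda)=\int_0^\Lambda{\rm Tr}F_{\Lambda'}\,d\Lambda'$, which gives $\hat\xi=h\chi[1+o_P(1)]$, as required.

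### C. Test error

Let $\Gamma=\mathbb E[r\,wv^\top]E^{-1}$ be the minimizer in (3.2). Its operator norm is bounded. With $\Theta_0=\Gamma/\sqrt d$, the labels decompose as
$$
y_\mu=\theta_0\cdot z_\mu+e_\mu,\qquad e_\mu=\frac{g_\mu\cdot q_\mu}{\sqrt d}+\sigma\epsilon_\mu,\qquad q_\mu=w^\mu-\Gamma v_\mu , \tag{5.9}
$$
where $w^\mu$ is the task of context $\mu$. Then $\hat\theta$ differs by a bounded vector from
$$
\phi=(A+\Lambda)^{-1}Ze,\qquad |\phi|^2=e^\top F_\Lambda e .
$$

The residual $e$ is not independent of $Z$. A symmetry nevertheless lets us average over it. Rotating all queries by the same $O\in SO(d)$ preserves their law and leaves $K$ unchanged. Hence $(K,e)$ has the same law as $(K,e^O)$, where
$$
e^O_\mu=\frac{g_\mu^\top Oq_\mu}{\sqrt d}+\sigma\epsilon_\mu
$$
and $O$ is an independent Haar rotation. Averaging over $O$ and $\epsilon$ gives
$$
\mathbb E_{O,\epsilon}\,[e^O(e^O)^\top]=S+\sigma^2,\qquad S_{\mu\nu}=\frac{(g_\mu\cdot g_\nu)(q_\mu\cdot q_\nu)}{d^2}. \tag{5.10}
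$$

**Lemma 3.** *For every $\varepsilon>0$ there is $L<\infty$ such that, with probability tending to one, $\|S\|\le C$ and*
$$
\pm\big[S-{\rm diag}(|q_\mu|^2/d)\big]\preceq\varepsilon+LK/N . \tag{5.11}
$$

The proof is in App. E. The map $O\mapsto e^O$ has Lipschitz constant $(d\|S\|)^{1/2}$, and the Poincaré constant of $SO(d)$ is $O(1/d)$ [12]. Together with the Gaussian Poincaré inequality and (5.7), this gives
$$
{\rm Var}_{O,\epsilon}\,|F_\Lambda^{1/2}e^O|\le C\|F_\Lambda\|(\|S\|+\sigma^2)=o_P(\chi).
$$
It remains to evaluate the mean, ${\rm Tr}[F_\Lambda(S+\sigma^2)]$.

Since ${\rm Tr}[F_\Lambda K]\le N$, Eq. (5.11) lets us replace $S$ by ${\rm diag}(|q_\mu|^2/d)$ at a cost $\varepsilon\,{\rm Tr}F_\Lambda+L$. By App. A, the numbers $\sigma^2+|q_\mu|^2/d$ are uniformly close to their means $\Delta_p$ given the task. For this choice, $\bar\Delta=\mathcal A$. Equation (5.7) therefore yields
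$$
|\phi|^2=[\mathcal AI+o_P(1)]\chi . \tag{5.12}
$$

The component of $\phi$ along eigenvectors that are not soft has squared norm at most $|e|^2\chi^{1/2}/N=O_P(\chi^{1/2})$. The remaining component is soft, so (4.2) applies to it. The test label and $\hat\theta-\phi$ change $\sqrt{\mathcal E}$ by $O(1)$. Hence
$$
\mathcal E=\frac JI|\phi|^2+o_P(\chi)=[\mathcal AJ+o_P(1)]\chi ,
$$
which completes the proof of Theorem 1. ∎

## VI. BREAKDOWN OF THE LANDAU THEORY

### A. Loss of self-averaging

**Theorem 2.** *Let $\lambda=0$, $\sigma\ge c$ and $N/2\le n<N$, so that $\mathcal N=N-n$. For the ICL or IDG error, there is $c'>0$ such that for large $d$ and every real number $\mathcal E_0$,*
$$
\mathbb P\big(|\mathcal E-\mathcal E_0|\ge c'\chi/\mathcal N\big)\ge c' . \tag{6.1}
$$

For bounded $\mathcal N$, the fluctuations are thus as large as the Landau prediction itself. In this setting, as $t\to0$, the law (3.6) for the error holds *if and only if* $\mathcal N\to\infty$.

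*Proof.* We adapt an argument of Rudelson and Vershynin [13]. For $\sigma>0$ the vector $v$ has a density, so $K$ is almost surely invertible. Let $Z_1$ and $K_1$ omit the first context. Block inversion gives
$$
\|K^{-1}\|\ge\frac{[K^{-2}]_{11}}{[K^{-1}]_{11}}=\frac{1+|K_1^{-1}Z_1^\top z_1|^2}{T_1}.
$$
By (A2), the numerator exceeds $c\,{\rm Tr}K_1^{-1}$ with probability at least $c$. Also $\mathbb E\,T_1\le C(\mathcal N+1)$. The same bound for $K_1$, with Cauchy–Schwarz and Markov's inequality, shows that
$$
T_1\le L\mathcal N,\qquad {\rm Tr}K_1^{-1}\ge N/(L\mathcal N)
$$
except with probability $C/L$. Taking $L$ large, we find $\|K^{-1}\|\ge cN/\mathcal N^2=c\chi/\mathcal N$ with probability at least $c$.

On this event, fix all variables except the component of the query noise along the top eigenvector of $K^{-1}$. Both test distributions have $E^{\rm te}\succeq c$. So $\mathcal E$ is a quadratic polynomial in one standard Gaussian variable, with leading coefficient at least $c\chi/\mathcal N$. Such a polynomial lies within $\varepsilon$ times its leading coefficient of a given value with probability at most $C\sqrt\varepsilon$. This proves (6.1). ∎

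### B. Infinite context length

The bound on $\ell/d$ in (2.4) is also substantive. Take $\ell=\infty$ and the random pool of Sec. III C, with equal frequencies and $\kappa<1$. Reference [3] finds a transition at $n=kd$ in this limit.

Now $v$ equals its conditional mean, and the $k$ possible values are linearly independent. If task $p$ is drawn $n_p$ times, then almost surely
$$
{\rm rank}\,A=\sum_p\min(n_p,d).
$$
Put $n=kd(1+x/\sqrt d)$. Each $n_p$ is binomial, with mean $d+x\sqrt d$ and variance $d[1+o(1)]$. Changing one task label changes the rank by at most one, so its standard deviation is $O(d)$. The central limit theorem then gives the density of flat directions,
$$
\rho_{\rm flat}=1-\frac kD+\frac{\kappa}{\sqrt d}\big[\mathbb E\,(g_0-x)_++o_P(1)\big], \tag{6.2}
$$
where $g_0$ is a standard Gaussian. The kink at $n=kd$ is rounded over about $d^{3/2}$ samples. The transition at finite context length, by contrast, stays sharp down to any diverging number of samples.

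## VII. SUMMARY AND DISCUSSION

We have proved that the cubic Landau theory describes the order parameter, susceptibility and test error of an individual pretrained linear attention layer. Its range is the whole critical region in which the number of soft modes diverges. The geometry of the task pool and the task frequencies affect only the amplitudes (3.2).

Two mechanisms are responsible. The annealed bound makes every soft mode typical, which supplies the concentration that tensor features otherwise lack. The counting identity (5.1) then fixes the scale of the order parameter, with relative errors that do not grow near the critical point.

Several questions remain. Our limits hold in probability, without a rate, and do not concern the error averaged over training sets. The necessity of $\mathcal N\to\infty$ is proved only in the setting of Theorem 2. The nonanalytic critical point of Ref. [3] requires $\ell/d\to\infty$ and lies outside Theorem 1. Equation (6.2) indicates that its finite-size theory will have to include the fluctuations of the task counts.

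## Appendix A: Statistics of a single context

Put $\varsigma_p=|w_p|^2/d+\sigma^2$, $\bar v_p=(w_p,\varsigma_p)$ and $J_0={\rm diag}(\mathbb 1_d,0)$. Conditioning the Gaussian inputs on their labels gives the exact representation
$$
v=Q\bar v_p+\sqrt Q\,\Sigma_p^{1/2}g',\qquad \Sigma_p=\frac{\varsigma_pd}{\ell}J_0-\frac1\ell(w_p,0)(w_p,0)^\top . \tag{A1}
$$
Here $Q=\sum_iy_i^2/(\ell\varsigma_p)$ is a chi-squared variable with $\ell$ degrees of freedom, divided by $\ell$, and $g'$ is an independent standard Gaussian vector. Thus $E_p=(1+2/\ell)\bar v_p\bar v_p^\top+\Sigma_p$. Also $c\Pi_p\preceq\Sigma_p\preceq C$, where $\Pi_p$ is a projector of corank two.

*Concentration.* By (A1), $|\tilde v|^2/d$ and $|q|^2/d$ lie within $d^{-1/4}$ of their means given the task, except with probability smaller than any power of $d$. The matrix Bernstein inequality [14], after truncation, applies to $m\asymp d^2$ contexts. It shows that the empirical second-moment matrix of $(\tilde v,\sqrt r\,q)$ is within $o(1)$ of its mean in operator norm, with the same type of probability bound.

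*Small-ball bounds.* For every unit $\omega\in\mathbb R^D$ and every $M\succeq0$,
$$
\mathbb P(|\omega\cdot v|\ge c)\ge c,\qquad \mathbb P(z^\top Mz\ge c\,{\rm Tr}M)\ge c . \tag{A2}
$$
To see this, write $\omega=(\omega',\omega_D)$. By (2.4), tasks of total probability at least $1/2$ have $|\omega'\cdot w_p|\le C|\omega'|$. For these tasks,
$$
\omega^\top\Sigma_p\omega\ge c|\omega'|^2,\qquad |\omega\cdot\bar v_p|\ge c|\omega_D|-C|\omega'| ,
$$
so $\omega^\top E_p\omega\ge c$. Given the task, the fourth moment of $\omega\cdot v$ is at most $C(\omega^\top E_p\omega)^2$. The Paley–Zygmund inequality gives the first bound.

If nonnegative variables each exceed $c$ with probability at least $c$, any convex combination exceeds $c^2/2$ with probability at least $c/2$. Applied to the singular value decomposition of a unit $\Theta$, this bounds $|\Theta v|$, and hence $|\theta\cdot z|$, from below with constant probability. Applied again to the spectral decomposition of $M$, it gives the second bound.

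The sets $\{|\omega\cdot v|\ge c\}$ have Vapnik–Chervonenkis (VC) dimension $O(D)$. For $m\gg D$ samples, the first bound therefore holds for the empirical frequencies, uniformly in $\omega$, except with probability $e^{-cm}$. This is the small-ball method [15].

*Negative moments.* Let $Y$ be Gaussian with any mean. Suppose its covariance $\Sigma$ has trace $\tau$ and norm at most $\tau/10$. Then
$$
\mathbb E\,e^{-x|Y|^2}\le\det(1+2x\Sigma)^{-1/2}\le(1+x\tau/5)^{-5}.
$$
Integrating against $x\,dx$ gives
$$
\mathbb E\,|Y|^{-4}\le C\tau^{-2}. \tag{A3}
$$

## Appendix B: Balancing weights and amplitudes

Consider the compact convex set of weights with $\sum_p\pi_pr_p=1$ and $1/L\le r_p\le L$. On this set, (A2) gives $E\succeq c/L$, and (A1) gives $E\succeq(c-CL/d)J_0$. Hence $E^{-1}\preceq C\,{\rm diag}(\mathbb 1_d,L)$ for large $d$. The numbers $\tau_p={\rm Tr}[E_pE^{-1}]/D$ then obey
$$
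\tau_p\le C+\frac{CL}d,\qquad \tau_p\ge\frac cD{\rm Tr}[\Pi_pE^{-1}]\ge\frac{c(D-2)^2}{D\,{\rm Tr}E}\ge c .
$$
For large $d$ they lie in an interval $[1/C_1,C_1]$ independent of $L$. Take $L=C_1^2$. The continuous map $r_p\mapsto\tau_p^{-1}/\sum_{p'}\pi_{p'}\tau_{p'}^{-1}$ preserves the set, so it has a fixed point by Brouwer's theorem. There $r_p\tau_p$ is constant. The constant is one, because $\sum_p\pi_pr_p\tau_p=1$. The bounds $c\preceq E\preceq C$ follow from (A2) and (2.4).

For the random pool, (2.4) holds with probability tending to one. Define $I_0=d^{-1}\sum_pm_p$ and $r_p=m_p/(d\pi_pI_0)$. Put
$$
M=\sum_p\pi_pr_pw_pw_p^\top,\qquad G=(M+\gamma)^{-1},\qquad I_1={\rm Tr}\,G/d .
$$
The Sherman–Morrison formula and concentration on the sphere give, as in the usual derivation of the Marchenko–Pastur equation [16],
$$
\frac{w_p^\top Gw_p}d=\frac{I_1}{1+m_pI_1/I_0}+o_P(1)
$$
uniformly in $p$. The identity ${\rm Tr}[G(M+\gamma)]=d$ becomes
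$$
1=\gamma I_1+\frac1d\sum_p\frac{m_pI_1}{I_0+m_pI_1}+o_P(1).
$$
The right side increases in $I_1$ with slope at least $\gamma$. By (3.8), it equals one at $I_1=I_0$. Thus $I_1=I_0+o_P(1)$.

The upper $d\times d$ block of $E$ is $(1+1/\ell)M+\gamma$. Call its inverse $G'=G+O(1/d)$. The last row and column of $E$ add a bounded rank-one term to $E^{-1}$. This term changes ${\rm Tr}[E_pE^{-1}]$ by at most
$$
C+C\Big(\sum_{p'}\pi_{p'}r_{p'}\,w_p^\top G'w_{p'}\Big)^2 .
$$
The matrix $G'$ is invariant under independent sign changes of the tasks, and the squares of the summands add up to $O(1)$. Hoeffding's inequality bounds the change by $O_P(\log d)$, uniformly in $p$. Therefore
$$
\frac{{\rm Tr}[E_pE^{-1}]}D=\gamma I_0+\frac{I_0}{1+m_p}+o_P(1)=\frac1{r_p}+o_P(1),
$$
which verifies (3.1) and gives $I$ and $J_{\rm IDG}$.

For the ICL test, the upper block of $E^{\rm te}$ is $1+\gamma+o(1)$, which gives $J_{\rm ICL}$. Finally,
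$$
\mathcal A-\sigma^2=\frac1d{\rm Tr}[M-MGM]+o(1)=\gamma(1-\gamma I)+o_P(1).
$$

## Appendix C: Proof of Lemma 1

Assume $\varepsilon\le1$ and $\delta\le1/4$. Keep only the first $m=\lfloor(1-\delta)N\rfloor$ contexts, and put
$$
\tilde A=\sum_{\mu\le m}(g_\mu\otimes\tilde v_\mu)(g_\mu\otimes\tilde v_\mu)^\top .
$$
Let $\mathcal K$ be the set of unit vectors with $|f-\langle f\rangle|\ge\varepsilon/2$. By Lévy's inequality [12], $\langle1_{\mathcal K}\rangle\le2e^{-c\varepsilon^2N}$.

### 1. Reduction to an annealed integral

Put $\varrho=8/(\varepsilon\delta)$, and define the constrained partition function
$$
\mathcal Z=\int_{\theta/|\theta|\in\mathcal K,\ |\theta|\le2\varrho}e^{-\theta^\top\tilde A\theta/2}\,d\theta .
$$
Suppose that $\theta_1$ violates the lemma. The domain of integration then contains the ball of radius $\sqrt2/\delta$ centered at $\varrho\theta_1$. Shift this ball to the origin and symmetrize under $\theta\to-\theta$. The cost is at most a factor $e^{-\varrho^2\delta^3N/2}$. By Markov's inequality, the centered ball has probability at least $1/2$ under the centered Gaussian law of covariance $(\tilde A+\delta^2N)^{-1}$. Thus
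$$
\mathcal Z\ge\tfrac12e^{-32\delta N/\varepsilon^2}(2\pi)^{N/2}\det(\tilde A+\delta^2N)^{-1/2}. \tag{C1}
$$

The Gram determinant of $j$ independent isotropic vectors has mean at most $N!/(N-j)!$, as one sees by multiplying successive squared distances. Expanding in principal minors and using $x^i/i!\le e^x$,
$$
\mathbb E\det(\tilde A+\delta^2N)\le N!\sum_j\binom mj\frac{(\delta^2N)^{N-j}}{(N-j)!}\le N!\,e^{\delta N}(1+\delta)^m .
$$
Except with probability $e^{-\delta N}$, the determinant is therefore at most $N!\,e^{3\delta N}$. The area of the unit sphere is $\Omega_N=(2\pi)^{N/2}(N!)^{-1/2}e^{o(N)}$. So a violation of the lemma forces
$$
\mathcal Z\ge\Omega_N\,e^{-C\delta N/\varepsilon^2}. \tag{C2}
$$

On the other hand, averaging over $g_\mu$ produces the factor $(1+|\Theta\tilde v_\mu|^2)^{-1/2}$. Once $d\ge4\varrho^2$, the radial integration gives
$$
\mathbb E_g\mathcal Z\le\Omega_N(2\varrho)^{N-m}\langle1_{\mathcal K}W\rangle,\qquad W(\Theta)=\prod_{\mu\le m}\big(|\Theta|^2/d+|\Theta\tilde v_\mu|^2\big)^{-1/2}. \tag{C3}
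$$
We shall prove that, except with probability smaller than any power of $d$,
$$
\langle1_{\mathcal K}W\rangle\le e^{-c_\varepsilon N}, \tag{C4}
$$
where $c_\varepsilon>0$ is independent of $\delta$. For sufficiently small $\delta$, Eqs. (C2)–(C4) and Markov's inequality then prove the lemma.

### 2. A spherical inequality

Let $B_1,\dots,B_m\succeq0$ be $D\times D$ matrices with ${\rm Tr}B_\mu\ge[1-o(1)]D$ and $\sum_\mu B_\mu\preceq[1+o(1)]m$. For $\varphi\in(0,1)$ bounded away from one, we claim that
$$
\Big\langle\prod_\mu{\rm Tr}[\Theta B_\mu\Theta^\top]^{-\varphi N/2m}\Big\rangle\le e^{o(N)}. \tag{C5}
$$

We use the geometric Brascamp–Lieb inequality [17]. It states that if orthogonal projectors satisfy $\sum_jc_jP_j=\mathbb 1$ with $c_j>0$, then for an isotropic Gaussian vector $X$ and functions $f_j\ge0$,
$$
\mathbb E\prod_jf_j(P_jX)^{c_j}\le\prod_j[\mathbb Ef_j(P_jX)]^{c_j}.
$$
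The condition $\sum_jc_jP_j\preceq\mathbb 1$ suffices, since one can add projectors with $f_j=1$.

At a cost $e^{o(N)}$, we may take ${\rm Tr}B_\mu=D$ and $\sum_\mu B_\mu\preceq m'$, with $m'=[1+o(1)]m$. Diagonalize $B_\mu=\sum_j\beta_{\mu j}\omega_{\mu j}\omega_{\mu j}^\top$, and put $\varphi'=\varphi m'/m$. The arithmetic–geometric mean inequality bounds the product in (C5) by
$$
\prod_{\mu,j}\Big[(D|\Theta\omega_{\mu j}|^2)^{-\varphi'd/2}\Big]^{\beta_{\mu j}/m'} .
$$

Now let $\Theta$ have independent Gaussian entries of variance $1/N$. If $X_j$ is a chi-squared variable with $j$ degrees of freedom, divided by $j$, Stirling's formula gives
$$
\mathbb E\,X_j^{-\varphi j/2}=e^{j\psi(\varphi)+O(1)},\qquad \psi(\varphi)=\tfrac12[\varphi+(1-\varphi)\log(1-\varphi)] .
$$
Each $D|\Theta\omega_{\mu j}|^2$ has the law of $X_d$. Apply Brascamp–Lieb with the projectors $\mathbb 1_d\otimes\omega_{\mu j}\omega_{\mu j}^\top$ and weights $\beta_{\mu j}/m'$, whose sum is $D[1+o(1)]$. It bounds the Gaussian average of the product in (C5) by $e^{N\psi(\varphi)+o(N)}$.

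By homogeneity, that Gaussian average equals the spherical average times $\mathbb E X_N^{-\varphi N/2}=e^{N\psi(\varphi)+O(1)}$. This proves (C5).

### 3. Directions with a large singular value

By App. A, we may assume that
$$
|\tilde v_\mu|^2=D[1+o(1)],\qquad \sum_\mu\tilde v_\mu\tilde v_\mu^\top\preceq[1+o(1)]m ,
$$
and that every unit $\omega$ satisfies $|\omega\cdot\tilde v_\mu|\ge c$ for at least $cm$ indices. Equation (C5), with $B_\mu=\tilde v_\mu\tilde v_\mu^\top$ and $\varphi=m/N$, gives $\langle W\rangle\le e^{o(N)}$.

Fix a small $\eta>0$. Let $|\Theta|=1$ and $\|\Theta\|\ge\eta$, and let $\omega$ be a top right singular vector. With $T_\omega=1-\omega\omega^\top/2$,
$$
|\Theta T_\omega\tilde v_\mu|^2=|\Theta\tilde v_\mu|^2-\tfrac34\|\Theta\|^2(\omega\cdot\tilde v_\mu)^2,\qquad \tfrac12\le|\Theta T_\omega|\le1 .
$$
No factor of $W$ decreases under $\Theta\to\Theta T_\omega$. Since $\sum_\mu|\Theta\tilde v_\mu|^2\le2m$, a fixed fraction of the indices have both $|\Theta\tilde v_\mu|\le C$ and $|\omega\cdot\tilde v_\mu|\ge c$. Hence
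$$
W(\Theta)\le e^{-c\eta^2N}W(\Theta T_\omega).
$$

Replace $\omega$ by a nearest point of a $d^{-3}$-net of size $e^{O(d\log d)}$. Each bracket in (C3) is at least $1/(4d)$ and changes by $O(d^{-2})$. So $\log W$ changes by $O(d)$.

For fixed $\omega$, the map $\Theta\mapsto\Theta T_\omega/|\Theta T_\omega|$ of the sphere has Jacobian $2^{-d}|\Theta T_\omega|^{-N}$. As $W$ is homogeneous of degree $-m\ge-N$, we obtain $\langle W(\Theta T_\omega)\rangle\le2^d\langle W\rangle$. Summing over the net,
$$
\langle1_{\|\Theta\|\ge\eta}W\rangle\le e^{-c\eta^2N+o(N)}. \tag{C6}
$$

### 4. The remaining directions

Let $|\Theta|=1$ and $\|\Theta\|<\eta$. Given $p$ and $Q$, the vector $Y=\Theta\tilde v/\sqrt Q$ is Gaussian. Its covariance has trace at least $c$ and norm at most $C\eta^2$. Put $\mu_Y^2=\mathbb E|Y|^2\ge c$. Gaussian concentration gives
$$
\mathbb P\big(|Y|\le(1-\sqrt\eta)\mu_Y\big)\le e^{-c\mu_Y^2/\eta}.
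$$
Using (A3) on this event, we find $\mathbb E|Y|^{-1}\le(1+C\sqrt\eta)/\mu_Y$. Also $\mu_Y^2\ge\min(1,Q)\,{\rm Tr}[\Theta\tilde E_p\Theta^\top]/(1+2/\ell)$. Averaging over $Q$ gives, for large $d$,
$$
\mathbb E\big[|\Theta\tilde v|^{-1}\,\big|\,p\big]\le(1+C\sqrt\eta)\,{\rm Tr}[\Theta\tilde E_p\Theta^\top]^{-1/2}. \tag{C7}
$$

The finite context length supplies an isotropic part of $\tilde E_p$, which we now separate. Let $\omega_0$ be the unit vector along $E^{1/2}(0,\dots,0,1)^\top$. Put $\Pi=1-\omega_0\omega_0^\top$ and $\zeta_p=\sqrt{r_p/\ell}\,E^{-1/2}(w_p,0)$, and define
$$
E_p^\sharp=\Pi(\tilde E_p+\zeta_p\zeta_p^\top)\Pi+\omega_0\omega_0^\top .
$$
By (A1), $E_p^\sharp\succeq c_1$ for some constant $c_1\in(0,1/2)$. Both $|\zeta_p|$ and $\omega_0^\top\tilde E_p\omega_0$ are bounded, because $\omega_0\cdot\tilde v$ is proportional to the last coordinate of $v$. It follows that
$$
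{\rm Tr}E_p^\sharp=D[1+o(1)],\qquad \sum_p\pi_pE_p^\sharp=\mathbb 1+O(1/d),
$$
and ${\rm Tr}[\Theta E_p^\sharp\Theta^\top]\le(1+C\eta){\rm Tr}[\Theta\tilde E_p\Theta^\top]$.

Write $E_p^\sharp=c_1+(1-c_1)B_p$, with $B_p\succeq0$. The arithmetic–geometric mean inequality gives
$$
{\rm Tr}[\Theta E_p^\sharp\Theta^\top]\ge{\rm Tr}[\Theta B_p\Theta^\top]^{1-c_1}.
$$
By the matrix Bernstein inequality, the matrices $B_{p(\mu)}$ satisfy the hypotheses of (C5), except with negligible probability. For such task labels, (C7) yields
$$
\mathbb E\big[\langle1_{\mathcal K}1_{\|\Theta\|<\eta}W\rangle\,\big|\,{\rm labels}\big]\le e^{C\sqrt\eta N}\Big\langle1_{\mathcal K}\prod_\mu{\rm Tr}[\Theta B_{p(\mu)}\Theta^\top]^{-(1-c_1)/2}\Big\rangle .
$$
Apply Hölder's inequality with exponent $(1-c_1/2)/(1-c_1)>1$, and then (C5) with $\varphi=(1-c_1/2)m/N$. The right side is at most
$$
e^{C\sqrt\eta N-c\varepsilon^2N+o(N)} .
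$$
Choose $\eta$ to be a small multiple of $\varepsilon^4$. Markov's inequality and (C6) now give (C4). ∎

## Appendix D: Ridgeless limit above the threshold

We prove (5.8) for $s=1$. The task is to exclude a few exceptionally small eigenvalues. We do so by holding back some samples, in the manner of the oversampling estimates of Ref. [18].

Fix $\varepsilon\in(0,1/2)$. Set aside $m=\lfloor\varepsilon\mathcal N\rfloor$ contexts, and let $A'$ be formed from the others. The derivation of (5.5) used only $1\ll\mathcal N\ll N$ and $|n-N|\le\mathcal N$. It therefore applies to $A'$ with $s'=1-\varepsilon$:
$$
\frac{{\rm Tr}(A'+u\Lambda_*)^{-1}}\chi\to\frac{2I}{s'+\sqrt{s'^2+4Iu}}\qquad(u>0). \tag{D1}
$$
The left side is the Stieltjes transform of the eigenvalue counting measure of $A'/\Lambda_*$, divided by $\mathcal N$. The right side is analytic for $u>-s'^2/(4I)$. By the continuity theorem for Stieltjes transforms, only $j=o_P(\mathcal N)$ eigenvalues lie below $u_1\Lambda_*$, where $u_1=s'^2/(8I)$.

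Let $\Pi_1$ project on these eigenvectors, and let $G_2$ be the inverse of $A'$ on their orthogonal complement. For every $u>0$ we have ${\rm Tr}G_2\le(1+u/u_1){\rm Tr}(A'+u\Lambda_*)^{-1}$. Hence
$$
{\rm Tr}G_2\le[I/s'+o_P(1)]\chi,\qquad j\|G_2\|=o_P(\chi). \tag{D2}
$$
If $j=0$, this already bounds ${\rm Tr}A^{-1}$. Assume $j\ge1$.

Among the reserved vectors, replace by zero those with $|\Pi_1z|^2>Lj$. Call the resulting matrix $Z'$, so that $A\succeq A'+Z'Z'^\top$. For a large constant $L$, the small-ball bound (A2) survives this truncation. Since $m\gg j$, the VC argument of App. A gives
$$
\Omega\equiv\Pi_1Z'Z'^\top\Pi_1\succeq cm\,\Pi_1
$$
with probability tending to one.

For $G=(A'+\iota)^{-1}$ with $\iota>0$, and any $N\times m$ matrix $M$, completing the square gives
$$
(A'+\iota+Z'Z'^\top)^{-1}\preceq(1-MZ'^\top)G(1-MZ'^\top)^\top+MM^\top .
$$
Choose $M=\Omega^+\Pi_1Z'$, for which $(1-MZ'^\top)\Pi_1=0$. Taking traces and letting $\iota\to0$ shows that $A$ is invertible and that
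$$
{\rm Tr}A^{-1}\le{\rm Tr}G_2+\frac C{m^2}\big|\Pi_1Z'Z'^\top G_2^{1/2}\big|^2+\frac{Cj}m .
$$
Given $A'$, the matrix inside the norm is a sum of $m$ independent terms. Each has a mean of squared norm at most $Cj\|G_2\|$, and a second moment at most $CLj\,{\rm Tr}G_2$. The middle term is therefore
$$
O_P\big(j\|G_2\|+j\,{\rm Tr}G_2/m\big)=o_P(\chi).
$$
Using (D2) and letting $\varepsilon\to0$ proves (5.8). ∎

## Appendix E: Proof of Lemma 3

We use Theorem 2.1 of Bandeira, Boedihardjo and van Handel [19]. Let $X=X_0+\sum_jg_jX_j$ be a self-adjoint Gaussian matrix of size $M$. Let $X_{\rm f}$ be obtained by replacing the $g_j$ with free semicircular operators. Put $\sigma_X^2=\|\sum_jX_j^2\|$, and let $v_X^2$ be the norm of the covariance matrix of the entries of $X$. With probability at least $1-e^{-x^2}$, every eigenvalue of $X$ lies within
$$
C\big[(v_X\sigma_X)^{1/2}(\log M)^{3/4}+v_Xx\big] \tag{E1}
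$$
of the spectrum of $X_{\rm f}$.

Condition on the tasks and on all $v_\mu$. Let $\mathsf Z$ and $\mathsf Y$ have columns $g_\mu\otimes\tilde v_\mu/\sqrt N$ and $g_\mu\otimes\sqrt{r_\mu}\,q_\mu/\sqrt N$. The definition of $\Gamma$ gives $\mathbb E[r\,qv^\top]=0$. By App. A and $n/N\to1$, with probability tending to one,
$$
\mathbb E_g\mathsf Z^\top\mathsf Z=\mathbb 1+o(1),\quad \mathbb E_g\mathsf Z\mathsf Z^\top=\mathbb 1+o(1),\quad \mathbb E_g\mathsf Y\mathsf Z^\top=o(1),\quad \mathbb E_g\mathsf Y\mathsf Y^\top\preceq C . \tag{E2}
$$
The matrix $\mathsf D=\mathbb E_g\mathsf Y^\top\mathsf Y={\rm diag}(d\,r_\mu|q_\mu|^2/N)$ is bounded as well.

Represent each semicircular operator as $l_j+l_j^*$, with $l_i^*l_j=\delta_{ij}$. This splits the free versions into creation and annihilation parts, $\mathsf Z_{\rm f}=U+V$ and $\mathsf Y_{\rm f}=U'+V'$. Equation (E2) becomes
$$
U^*U=\mathbb 1+o(1),\quad VV^*=\mathbb 1+o(1),\quad V'V^*=o(1),\quad V'V'^*\preceq C,
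$$
and $U'^*U'=\mathsf D$.

Take a unit vector $\psi$, and put $\beta=|\mathsf Z_{\rm f}\psi|$. Then $|V\psi|\ge1-\beta-o(1)$, and so
$$
|\psi-V^*V\psi|^2\le1-|V\psi|^2+o(1)\le2\beta+o(1).
$$
Since $V'V^*=o(1)$, it follows that $|V'\psi|\le C\sqrt\beta+o(1)$. Hence $|\mathsf Y_{\rm f}\psi|^2$ differs from $\psi^*\mathsf D\psi$ by at most $C\sqrt\beta+o(1)$. Young's inequality gives, for some $L=L(\varepsilon)$,
$$
\pm(\mathsf Y_{\rm f}^*\mathsf Y_{\rm f}-\mathsf D)\preceq2\varepsilon+L\,\mathsf Z_{\rm f}^*\mathsf Z_{\rm f}. \tag{E3}
$$

We transfer this to the Gaussian matrices by linearization [20]. For $\alpha\in[0,1]$, let
$$
X(\alpha)=\begin{pmatrix}3\varepsilon\mp\alpha^2\mathsf D&\sqrt L\,\mathsf Z^\top&\alpha\mathsf Y^\top\\ \sqrt L\,\mathsf Z&-\mathbb 1&0\\ \alpha\mathsf Y&0&\mp\mathbb 1\end{pmatrix}.
$$
Its Schur complement is
$$
3\varepsilon+L\,\mathsf Z^\top\mathsf Z\pm\alpha^2(\mathsf Y^\top\mathsf Y-\mathsf D).
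$$
By (E3), the free version of this complement is at least $\varepsilon$. Thus $X_{\rm f}(\alpha)$ has an inverse bounded uniformly in $\alpha$ and $d$.

Here $\sigma_X=O(1)$. The coefficient matrices of distinct Gaussian variables are orthogonal, so $v_X=O(d^{-1/2})$. The distance (E1) therefore vanishes for $x=\log d$. In particular $\|\mathsf Y\|\le C$, and $X(\alpha)$ is Lipschitz in $\alpha$.

Applying (E1) on a sufficiently fine fixed grid shows that, with probability tending to one, $X(\alpha)$ is invertible for all $\alpha\in[0,1]$. Its Schur complement is positive definite at $\alpha=0$, and so remains positive definite at $\alpha=1$.

Finally, with $\mathsf r={\rm diag}(r_\mu)$,
$$
\mathsf Y^\top\mathsf Y-\mathsf D=\frac{d^2}N\,\mathsf r^{1/2}\big[S-{\rm diag}(|q_\mu|^2/d)\big]\mathsf r^{1/2},\qquad \mathsf Z^\top\mathsf Z\preceq\frac CN\,\mathsf r^{1/2}K\,\mathsf r^{1/2}.
$$
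Since $c\preceq\mathsf r\preceq C$, this proves (5.11) after renaming $\varepsilon$ and $L$. The bound on $\|\mathsf Y\|$ gives $\|S\|\le C$. ∎
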